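# When the homotopy obstruction is the only obstruction to stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse to the homotopical necessary condition for stabilizability is proved for control-affine systems with drift, in dimensions at least eight, under a controllability hypothesis and mild nondegeneracy hypotheses. The feedback obtained is static and time-invariant. In these dimensions it follows that almost every homogeneous polynomial system of odd degree with two inputs is globally stabilizable. For almost every inhomogeneous one, an exact criterion for global smooth stabilizability is obtained.

## 1. Intrigue

The main result, Theorem 1, has the following consequence.

**Theorem.** *Let $\dot x=p(x)+Bu$ be a controllable system on $\mathbb R^n$, $n\ge8$. Assume that $p$ is a homogeneous polynomial vector field of odd degree, that $\operatorname{rank}B\ge2$, and that $\{(x,u):p(x)+Bu=0\}$ has codimension at least $5$. Then the origin is globally asymptotically stabilized by some continuous feedback law, smooth off the origin, if and only if there is a continuous $u$ on the unit sphere for which $p+Bu\colon S^{n-1}\to\mathbb R^n\setminus0$ has degree $(-1)^n$.*

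The codimension hypothesis is automatic when $\operatorname{rank}B\ge5$. Already with two inputs, the hypotheses and the degree condition hold for almost every $p$. Context is given in section 2 and general statements in section 3.

## 2. Introduction

Consider a control-affine system
$$\dot x=f(x,u)=f_0(x)+\sum_{i=1}^m u_if_i(x),\qquad x\in M,\ u\in\mathbb R^m. \tag{1}$$
A feedback law $x\mapsto u(x)$ **stabilizes** a compact set $A$ if $A$ is asymptotically stable for $f(x,u(x))$. Brockett [Br] showed that controllability does not guarantee a smooth stabilizing feedback law. The underlying fact is that an asymptotically stable equilibrium has index $(-1)^n$ [KZ, §52]. Further obstructions were found by Coron [C90], Mansouri [Ma], and Kvalheim and Koditschek [KK]. Kvalheim then proved the following general one [K1, Thm 1].

> If a compact set $A$ is asymptotically stable for two uniquely integrable continuous vector fields, then for some open $U\supset A$ their restrictions to $U\setminus A$ are homotopic through nowhere-zero vector fields.

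He asked for a condition that is also sufficient. Subsequent work [K2, JSJ] compares and extends the necessary conditions.

General theorems that deduce stabilizability from controllability avoid these obstructions by using time-varying feedback [C92, C95] or discontinuous feedback [CLSS, Gr]. For continuous static feedback, Artstein's theorem [Ar] reduces the problem to finding a smooth control Lyapunov function. Existence results are known in the plane [Ka, DMK] and under structural assumptions [ABS, CP]. Joining a local stabilizer to a global one has been treated using hybrid feedback [Pr] or compatible Lyapunov functions [AP].

This paper shows that, for a broad class of systems with drift, the homotopy obstruction is the only one. No control Lyapunov function or triangular structure is assumed, and two inputs can suffice however large the dimension. The results are stated in section 3, the main one is proved in section 4, and what remains open is discussed in section 5.

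## 3. Results

Throughout, $M$ is a connected real-analytic $n$-manifold and the $f_i$ are analytic. Smooth means $C^\infty$. For a vector field that is only continuous, asymptotic stability refers to all solutions. Put
$$F(x,w)=\sum_{i=0}^m w_if_i(x).$$
Solutions of $\dot x=F(x,w)$ with $w_0>0$ are reparametrized trajectories of (1).

The system **lifts homotopies of arcs** if the following holds for every continuous $h\colon[0,1]^2\to M$ and every $\varepsilon>0$. There is a continuous family of controls $w_{s,a}\in L^1([0,1],[0,\infty)\times\mathbb R^m)$, with $w_{s,0}=0$, such that $w_{s,a}$ steers $h(s,0)$ to within $\varepsilon$ of $h(s,a)$. This is a parametric form of controllability (cf. [Sa]). The hypotheses of the main result are as follows.

- **(H1)** The fields $f_0,\dots,f_m$ are bracket generating, and the system lifts homotopies of arcs.
- **(H2)** $n\ge8$. The span of $f_0(x),\dots,f_m(x)$ has dimension at least $2$ everywhere and at least $3$ somewhere. The set $f^{-1}(0)$ has codimension at least $5$ in $M\times\mathbb R^m$.

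Let $A\subset M$ be a compact submanifold of codimension at least $4$, possibly empty, and let $W=M\setminus A$. Let $\Gamma$ be either the trivial group or the group generated by a diffeomorphism $\delta$ of $W$ with $\delta_*f_i=\lambda_if_i$ for constants $\lambda_i>0$.

A **height** is a smooth proper function $V\colon W\to\mathbb R$ which, in the second case, satisfies $V\circ\delta=V+1$. A **closed loop** is a field $F(\cdot,k)$ on $W$ with $k$ smooth, $k_0>0$ and, in the second case, $k_i\circ\delta=\lambda_ik_i$. Closed loops are $\Gamma$-invariant. An invariant set is **$\Gamma$-compact** if its quotient by $\Gamma$ is compact.

**Theorem 1.** *Assume* (H1) *and* (H2). *Let $V$ be a height and $Y$ a smooth invariant vector field with $YV<0$. Let $X$ be a closed loop homotopic to $Y$ through invariant nowhere-zero vector fields, all equal to $Y$ off one $\Gamma$-compact set. Then there are a closed loop $X'$, equal to $X$ off a $\Gamma$-compact set, and a height $V'$ with $V'-V$ bounded, such that*
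$$X'V'<0\quad\text{on }W.$$
*Moreover, the feedbacks defining $X$ and $X'$ are homotopic through feedbacks with nowhere-zero closed loops.*

**Remark.** The field $Y$ need not be a closed loop. For trivial $\Gamma$, the theorem says that a local stabilizer and a stabilizer near infinity can be joined whenever there is no homotopy obstruction.

Hypothesis (H1) can be checked by the saturation method of Jurdjevic and Kupka [JK] (see also [AS]). Let $\mathcal S$ be the smallest $C^1_{\rm loc}$-closed convex cone of smooth vector fields that contains $f_0,\pm f_1,\dots,\pm f_m$, and that contains $(\Phi^1_g)_*g'$ whenever $g',\pm g\in\mathcal S$ and $g$ is complete. Here $\Phi_g$ is the flow of $g$.

**Proposition.** *If the values of $\mathcal S$ fill every tangent space, then the system lifts homotopies of arcs. In particular,* (H1) *holds for $\dot x=p(x)+Bu$ if $p$ is polynomial of odd degree $d$, with top-degree part $p_d$, and*
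$$\text{no proper subspace containing }\operatorname{im}B\text{ is mapped into itself by }p_d. \tag{2}$$

*Proof.* Call $g$ *traceable* if $\Phi_g^a(x)$ can be uniformly approximated, on each compact set $[0,T]\times K$ in its domain, by the endpoint maps of a continuous path of controls $a\mapsto w_a$ starting at the zero control. The generators of $\mathcal S$ are traceable. Traceability passes to limits, to positive multiples and, by Trotter's formula, to sums. It passes to $(\Phi_g^1)_*g'$, whose flow is the limit of $\Phi_g^{\sigma}\circ\Phi_{g'}^a\circ\Phi_g^{-\sigma}$ with $\sigma=\min(1,Na)$ and $N\to\infty$. Thus all of $\mathcal S$ is traceable.

Given $h$, smooth it in $a$ without changing $h(s,0)$. Write $\partial_ah=\sum_jc_j(s,a)g_j(h)$ with finitely many $g_j\in\mathcal S$ and continuous $c_j\ge0$. Trotter's formula approximates $h(s,a)$ by a fixed composition of flows of the $g_j$ applied to $h(s,0)$. The durations are continuous in $(s,a)$ and vanish at $a=0$. Tracing these flows proves the first claim.

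For the second, suppose that $\pm b\in\mathcal S$ are constant fields. Then $\pm p_d(b)=\lim_{\lambda\to\infty}\lambda^{-d}p(\cdot\pm\lambda b)\in\mathcal S$. Also, $p_d(b)$ is a nonzero multiple of $\operatorname{ad}_b^dp$. By (2), both $\mathcal S$ and the Lie algebra contain all constant fields. ∎

When $p=p_d$, controllability implies (2), since a subspace as in (2) would be invariant. The theorem of section 1 therefore follows from Hopf's degree theorem and the next result, applied with $Y(x)=-x$.

**Theorem 2.** *Assume* (H1) *and* (H2). *Let $A\neq\varnothing$ be as above and globally asymptotically stable for a complete smooth vector field $Y$. Assume that* (1) *is homogeneous with respect to $Y$, meaning that $(\Phi_Y^{-t})_*f_i=\exp(d_it)f_i$ with $d_1,\dots,d_m>d_0$. Then the following are equivalent.*

*(a) For some open $U\supset A$ and some continuous $u$ on $U\setminus A$, the fields $f(\cdot,u)$ and $Y$ are homotopic through nowhere-zero fields on $U\setminus A$.*

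*(b) Some continuous feedback law, smooth off $A$, stabilizes $A$.*

*(c) Some such feedback law vanishes on $A$ and stabilizes $A$ globally.*

*Proof.* Clearly (c) implies (b). Given (b), multiply the closed-loop field by a nonnegative function that vanishes exactly on $A$ and is flat enough to make the product smooth. Then [K1, Thm 1] gives (a).

Assume (a). Let $L\subset U\setminus A$ be a level set of a proper smooth Lyapunov function for $Y$. Then $(t,x)\mapsto\Phi_Y^{-t}(x)$ identifies $\mathbb R\times L$ with $W$ [W67]. Smooth $u$ on $L$, and put
$$V=t,\qquad\delta=\Phi_Y^{-1},\qquad k_0=\exp(d_0t),\qquad k_i=\exp(d_it)u_i(x).$$
Both $Y$ and $F(\cdot,k)$ are invariant under $\Phi_Y$, so the homotopy along $L$ extends invariantly. Theorem 1 gives $X'=F(\cdot,k')$ and $V'$. The functions $u_i'=k_i'/k_0'$ satisfy $u_i'\circ\delta=\exp(d_i-d_0)u_i'$, so they extend continuously by zero to $A$. Finally, $\exp V'$ is a proper strict Lyapunov function. ∎

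The feedback is homogeneous only with respect to a discrete group of dilations (cf. [SA]). For generic polynomial systems the obstruction can be computed.

**Theorem 3.** *Let $n\ge8$ and $2\le m<n$. Let $B$ be an $n\times m$ matrix of rank $m$, and let $p$ be a polynomial vector field of odd degree $d\ge3$ with $p(0)=0$. Assume* (2), *and assume that the maps $p(x)+Bu$ and $p_d(x)+Bu$ are submersions at their zeros with $x\ne0$.*

*(a) If $p=p_d$, some $C^{d-1}$ feedback law stabilizes the origin globally.*

*(b) If the pair $(Dp(0),B)$ is stabilizable, then some smooth feedback law stabilizes the origin globally if and only if the component of $\mathcal Z=\{x:p(x)\in\operatorname{im}B\}$ containing $0$ is unbounded.*

**Note.** For fixed $B$, the assumptions of (a) hold for almost every homogeneous $p$, and those of (b) for almost every $p$ with $p(0)=0$. The submersion conditions follow from Sard's theorem. For (2), choose coordinates in which the first basis vector $b$ lies in $\operatorname{im}B$. The determinant of $b,p_d(b),p_d(p_d(b)),\dots$ is a polynomial in the coefficients, and it is nonzero for $p_d=(x_n^d,x_1^d,\dots,x_{n-1}^d)$.

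*Proof.* After a linear change of coordinates and a polynomial feedback, the system is $\dot x=(q(x),u)$ with $q\colon\mathbb R^n\to\mathbb R^{n-m}$. It and its top-degree part $(q_d,u)$ satisfy (H1) and (H2).

The set $S=q_d^{-1}(0)\cap S^{n-1}$ is a closed oriented $(m-1)$-manifold, nonempty by the Borsuk–Ulam theorem. If $u\ne0$ on $S$, counting preimages shows that
$$\deg\,(q_d,u)|_{S^{n-1}}=\pm\deg\,(u\colon S\to\mathbb R^m\setminus0). \tag{3}$$
Since $m\ge2$, the right side can be any integer. Hence Theorem 2 applies. Its feedback satisfies $u(\lambda x)=\lambda^du(x)$ for $\lambda=\exp 1$, so it is $C^{d-1}$. This proves (a).

In (b), $\mathcal Z=q^{-1}(0)$ is an oriented $m$-manifold. The restriction to $\mathcal Z$ of a global stabilizer vanishes only at $0$. Its local degree there is $\pm1$, by the index condition and the analogue of (3). This is impossible on a compact component.

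Conversely, suppose the component is noncompact. It then has no top cohomology relative to a small disc about $0$. By obstruction theory, the germ of a linear local stabilizer extends to a smooth $u_1$ whose only zero on $\mathcal Z$ is $0$. Thus $(q,u_1)$ has degree $(-1)^n$ on large spheres.

Far from the origin, $\mathcal Z$ is a product $S\times[R,\infty)$ whose rescaled slices converge to $S$ in $C^1$. So $u_1$ determines a homotopy class of maps $S\to\mathbb R^m\setminus0$ for which (3) equals $(-1)^n$. The proof of Theorem 2 and the last sentence of Theorem 1 give a stabilizer $u_\infty$ of the homogeneous system in this class, together with a height $V_\infty$. Lower-order terms are negligible at infinity, so $(q,u_\infty)V_\infty<0$ there. Since the classes agree, there is a smooth $u_2$, equal to $u_1$ near $0$ and to $u_\infty$ near infinity, such that $X=(q,u_2)$ vanishes only at $0$.

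The region between a small Lyapunov ellipsoid and a distant level of $V_\infty$ is a simply connected $h$-cobordism, hence a product [Mi]. So there are a height $V$ for the trivial group and a field $Y$ with $YV<0$ and $Y=X$ near both ends of $\mathbb R^n\setminus0$.

Relative to the ends, $X$ and $Y$ differ by a loop in the space of homotopy equivalences of $S^{n-1}$. Its fundamental group is $\mathbb Z/2$, generated by a full rotation in a plane. If the difference is nontrivial, apply such a rotation to two components of $u_2$ across a spherical shell. Theorem 1 now applies. ∎

**Example.** On $\mathbb C^4=\mathbb R^8$, with $u\in\mathbb C$ and $\epsilon\in\mathbb R$, consider
$$\dot z_j=z_{j+1}^3+\epsilon z_j^3\quad(j=1,2,3),\qquad\dot z_4=u.$$
Condition (2) holds for every $\epsilon$. For $\epsilon=0$, the degree of a closed-loop field on a sphere is a multiple of $27$, so the origin is not stabilizable (cf. [C90]). For every $\epsilon\ne0$, Theorem 3 gives a globally stabilizing $C^2$ feedback law.

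## 4. Proof of Theorem 1

The field $X$ is first made to descend by inserting sideways jumps, ignoring the control constraint. Small controls then squeeze these jumps onto finitely many arcs. Along each arc the jump is carried out by a three-dimensional family of true trajectories, which may travel far away. These families can also capture orbits for which they were not intended. When $n\ge8$, general position makes such captures too rare to prevent descent.

All constructions on $W$, including a Riemannian metric, are $\Gamma$-invariant. "Finitely many" means finitely many modulo $\Gamma$. Only heights at bounded distance from the given one are used. A field $Z$ is **descending** if $ZV<0$ for some such height.

### 4.1. Kicks

**Lemma 1.** *Suppose that $ZV<0$ off a $\Gamma$-compact set, and that every forward orbit of $Z$ reaches a value of $V$ lower than its initial one. Then $Z$ is descending.*

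*Proof.* Rescale $Z$ so that $ZV=-1$ off a $\Gamma$-compact set. Then $ZV$ is bounded and $Z$ is complete. By compactness, every orbit loses a fixed amount of $V$ within a fixed time. Hence $V\circ\Phi_Z^T<V$ for large $T$. The height $T^{-1}\int_0^TV\circ\Phi^t_Z\,dt$ has negative derivative along $Z$. ∎

A **box** is a compact flow box $I\times D$ with coordinates $(t,y)$ in which $X=\partial_t$. A **kick** adds to $X$ a field $\lambda(t)e(y)$ supported in the interior of a box, where $e$ is tangent to $D$, $\lambda\ge0$ and $\int\lambda=1$. The holonomy across the box becomes $\Phi_e^1$. Modifying a flow in disjoint boxes in this manner goes back to Wilson [W66].

**Lemma 2.** *There is a $\Gamma$-compact set $K_0$ such that $X$ is made descending by finitely many kicks in disjoint, arbitrarily small boxes in $K_0$. The same holds for small perturbations of $X$ supported near $K_0$.*

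*Proof.* Suppose first that $X$ is nowhere a negative multiple of $Y$. Choose a one-form $\theta$ with $\theta(X)=1$ and $\theta(Y)>0$. Then $\theta$ and $dV$ are independent on $K=\{XV\ge0\}$, and hence on a $\Gamma$-compact neighborhood $K_1$ of $K$.

For $x\in K_1$, choose a unit vector $e_x\in\ker\theta_x$ with $dV(e_x)\le-c$ and $|\langle e_x,X\rangle|\le|X|/10$, where $c>0$ is independent of $x$. To obtain it, take a vector in $\ker\theta$ on which $dV$ is negative, add a large vector in $\ker\theta\cap\ker dV\cap X^\perp$, and normalize.

Let $(t_x,y_x)$ be the coordinates given by $(t,y)\mapsto\Phi_X^t(\exp_xy)$, $y\in\ker\theta_x$. Let $\rho$ be small and $h=\rho^{3/2}$. On a set of diameter $O(\rho)$ containing $x$ and $x'$, the difference $t_x-t_{x'}$ is constant and $y_x,y_{x'}$ differ by an isometry, both up to $O(\rho^2)$. Thus
$$d(x,x')=\max(|t_x(x')|/h,\ |y_x(x')|/\rho)$$
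is symmetric and satisfies the triangle inequality there, up to $o(1)$.

Choose a maximal invariant $\frac18$-separated set of centers in $K_1$. Every point of $K_1$ is within $d$-distance $\frac14$ of a center. By volume comparison, boundedly many centers lie within $d$-distance $10$ of a given one.

Successively choose numbers $t(x)\in(0,h)$ so that the discs $\{t_x=t(x),\ |y_x|\le\rho\}$ are disjoint. This is possible because each neighboring disc excludes an interval of length $O(\rho^2)$. Thicken the discs to disjoint boxes of length less than $\rho^2$. Kick by $\rho\chi(y_x/\rho)e_x$, where $\chi\ge0$ is supported in the open unit disc and equals $1$ on the disc of radius $\frac12$.

Each kick lowers $V$ by at least $c/2$ per unit length, so $V$ decreases off $K$. For $x_0\in K$, take a center $x$ within $\frac14$ of $\Phi_X^h(x_0)$. Suppose the orbit of $x_0$ received kicks of total length less than $\rho/10$ in time $3h$. It would then cross the box of $x$ inside $\{|y_x|<\rho/2\}$, where the kick has length about $\rho$, a contradiction. So at some moment $V$ has changed by at most $O(h)-c\rho/20<0$. By Lemma 1, the kicked field is descending. Its angle with $X$ is everywhere less than $2\pi/3$.

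In general, choose smooth fields $X_0=Y,X_1,\dots,X_l=X$ along the homotopy, with consecutive angles less than $\pi/3$. A descending field at angle less than $2\pi/3$ from $X_j$ is nowhere a negative multiple of $X_{j+1}$. The construction therefore applies inductively. Its last step tolerates small perturbations of $X$. ∎

### 4.2. Regular trajectories

A smooth solution $(\gamma,w)$ of $\dot\gamma=F(\gamma,w)$ is **regular** at $t_0$ if both of the following hold.

1. There is no nonzero solution of the adjoint equation $\dot\xi=-\xi\,\partial_xF(\gamma,w)$ for which all functions $\xi f_i(\gamma)$ are flat at $t_0$.
2. Some $3\times3$ minor of $(f_0,\dots,f_m)(\gamma)$ is not flat at $t_0$.

This is an open condition. It makes the linearized system controllable on every interval containing $t_0$. The next lemma is a variant of results of Sontag [So] and Coron [C94].

**Lemma 3.** *The nonregular jets $(x,w,\dot w,\dots)$ lie in the preimages of countably many submanifolds, of codimension greater than $n$, of finite jet spaces. Consequently, an arbitrarily small perturbation makes the orbits of $X$ regular throughout $K_0$.*

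*Proof.* In a chart, the nonregular jets are the common zeros of analytic functions on finite jet spaces.

Every finite jet has a regular extension. Indeed, bracket generation gives a control from $x$, with no sign restriction, at which the endpoint map is a submersion and whose trajectory meets the open dense set where the $f_i$ span at least three dimensions. Both properties are $L^2$-open, and polynomials with a prescribed finite jet at $0$ are $L^2$-dense. Along the resulting analytic trajectory, the functions in conditions 1 and 2 vanish identically if they are flat.

Now let $S$ be a connected analytic submanifold of a finite jet space. One of the defining functions is not identically zero on the preimage of $S$ in some higher jet space. Its zeros there lie in countably many connected analytic hypersurfaces. Repeating this $n+1$ times proves the first claim.

Where $X\ne0$, the jet of $k$ along the orbit depends submersively on the jet of $k$. Thom's transversality theorem gives the second claim. ∎

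In a box, let $b(t,y)$ be the matrix with columns $dy(f_i)$. For small $v(t,y)\in\mathbb R^{m+1}$,
$$\partial_t+bv=X+\sum_iv_i\,\bigl(f_i-dt(f_i)X\bigr) \tag{4}$$
is a closed loop. A covector $\xi$ is **good** at $(t_0,y)$ if $\xi b(t_0,y)\ne0$, and if $\xi'b(t,y)\wedge\xi b(t,y)$ is flat at $t_0$ only when $\xi'\in\mathbb R\xi$. This condition is open and independent of the choice of time coordinate. Coordinates $y$ are **good** if every $dy_j$ is good at every point of the box.

**Lemma 4.** *Near a point at which $X$ is regular there are good coordinates.*

*Proof.* By openness, one good covector suffices. Take $t_0=0$. Let $\mathbb K=\mathbb R((t))$, and let $\mathcal V\subset\mathbb K^{m+1}$ be the real vector space of Taylor series of the functions $\xi b$. Condition 1 shows that $\xi\mapsto\xi b\in\mathcal V$ is injective. Condition 2 shows that $\mathcal V$ has rank at least $2$ over $\mathbb K$. By (H2), some $\zeta\in\mathcal V$ has $\zeta_i(0)\ne0$ for some $i$.

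Among such $\zeta$, take one minimizing $\dim(\mathcal V\cap\mathbb K\zeta)$. Near it, these intersections are the kernels of a finite linear system of constant rank. Suppose their dimension exceeds $1$. Then there is a smooth local map $\zeta\mapsto\mu(\zeta)\zeta\in\mathcal V$, with $\mu(\zeta)$ a nonconstant power series.

Differentiating this map shows that multiplication by $\mu(\zeta)$ preserves the image of $\mathcal V$ in $\mathbb K^{m+1}/\mathbb K\zeta$. That image is nonzero and finite-dimensional over $\mathbb R$. So $\mu(\zeta)$ is algebraic over $\mathbb R$, and therefore constant. This contradiction shows that $\zeta$ corresponds to a good covector. ∎

### 4.3. Realizing small diffeomorphisms

Fix a box $I\times D$ with good coordinates and a small bound for $|v|$. A diffeomorphism of $D$ is **realizable** if it is the holonomy of (4) for some $v$ that obeys this bound and is supported in the interior of the box. Factorization into shears, as used below, also appears in [AC].

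**Lemma 5.** *Given a compact $K\subset\operatorname{int}D$ and $C>0$, there is $\varepsilon'>0$ with the following property. Let $\alpha$ be smooth and supported in $K$, with*
$$-1<\partial_j\alpha\le C,\qquad|\alpha|\le\varepsilon',\qquad|\partial_l\alpha|\le\varepsilon'\quad(l\ne j).$$
*Then the shear $y\mapsto y+\alpha(y)e_j$ is realizable. The orbit entering at $y$ is $y+\alpha(y)P(t,y,\alpha(y))$, where $P$ is smooth and independent of the function $\alpha$. The same holds for the inverse shear, with $y$ the exit point.*

*Proof.* Let $\chi(t)$ increase from $0$ to $1$ and be constant near the ends of $I$. Choose $v^0(t,y)$ with $dy_j(bv^0)=1$.

As $v$ ranges over the functions with $dy_j(bv)=0$, the vectors $\int\chi'bv\,dt$ span $\ker dy_j$ at each $y$. Indeed, an annihilating covector $\xi'$ satisfies $\xi'b\wedge dy_jb=0$ where $\chi'>0$, so $\xi'\in\mathbb R\,dy_j$. Finitely many such functions $v^l$ suffice near $K$.

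Apply the control $\chi'(av^0+\sum c_lv^l)$. The implicit function theorem gives smooth $c_l(y,a)$, vanishing at $a=0$, for which $y$ is steered to $y+ae_j$. Write the trajectory as $y+aP(t,y,a)$. Then $P_j=\chi$. The other components of $P$ vanish at the end of $I$, and their $t$-derivatives are smooth multiples of $\chi'$. So they, and their derivatives in $(y,a)$, are $O(1-\chi)$.

With the $j$th coordinate listed first, the Jacobian of $y\mapsto y+\alpha(y)P(t,y,\alpha(y))$ is therefore
$$\begin{pmatrix}(1-\chi)+\chi(1+\partial_j\alpha)&O(\varepsilon')\\ O(1-\chi)&\mathrm{Id}+O(\varepsilon')\end{pmatrix}.$$
Its determinant is positive for small $\varepsilon'$. Since these maps have compact support, they are diffeomorphisms. Hence the controls define a smooth feedback. For the inverse shear, reverse time. ∎

Write $y=(s,z)\in\mathbb R\times\mathbb R^{n-2}$.

**Lemma 6.** *Let $\ell\times\{0\}\subset\operatorname{int}D$ be a compact segment. There is $r'>0$ such that every diffeomorphism isotopic to the identity through $s$-preserving diffeomorphisms supported in $\ell\times\{|z|_\infty<r'\}$ is realizable.*

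*Proof.* For $0<\kappa<1$, take $\sigma\colon\mathbb R\to\mathbb R$ with $0<\sigma'\le3$, equal to $\kappa\,\mathrm{id}$ on $[-r',r']$ and to the identity off $[-2r',2r']$. Cut off the shears $z_j\mapsto\sigma(z_j)$ by fixed functions of the other variables. For small $r'$, independently of $\kappa$, Lemma 5 realizes their composition in the first third of $I$ and its inverse in the last third. It remains to realize, in the middle third, the conjugate of the given map by $z\mapsto\kappa z$.

The given map is a product of $C^1$-small maps. Changing one coordinate at a time factors each of these into shears $z_j\mapsto z_j+\alpha$ supported in the same tube. Allot a time interval to each shear. Within that interval, conjugate once more by $z_j\mapsto\kappa z_j$, realized as above with $\kappa r'$ in place of $r'$. The function $\alpha$ becomes
$$\kappa^2\alpha\bigl(s,\ z_j/\kappa^2,\ (z_l/\kappa)_{l\ne j}\bigr).$$
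Its $z_j$-derivative has unchanged bounds, while the function and its other first derivatives are $O(\kappa)$. Lemma 5 applies for small $\kappa$. ∎

### 4.4. Detours

Let $J\times D$ be a box on which $X=F(\cdot,k)$ is regular. Fix a segment $\ell\times\{z_*\}\subset\operatorname{int}D$ and intervals $[\tau_0,\tau_1]\subset\operatorname{int}J$ and $[s_0,s_1]\subset\operatorname{int}\ell$. Let $\psi^a$ be the flow of a field on $\ell$ supported in $(s_0,s_1)$. Let $\mu$ be smooth and nondecreasing, with $\mu(a)=0$ for $a\le\frac12$ and $\mu(a)=1$ for $a\ge1$. For small $c\ge0$, and with $\mathbf 1=(1,\dots,1)$, put
$$z(a)=z_*+c(2+a)\mathbf 1,\qquad Q=J\times\ell\times[-1,2],\qquad\Omega=(\tau_0,\tau_1)\times(s_0,s_1)\times(0,2].$$

A **detour** is a smooth family, defined on $Q$, of everywhere regular solutions $\tau\mapsto(\gamma,w)(\tau,s,a)$ in $M$ with $w_0>0$, such that off $\Omega$
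$$w=k(\gamma),\qquad\gamma=\begin{cases}(\tau,s,z(a)),&\tau<\tau_1,\\(\tau,\psi^{\mu(a)}(s),z(a)),&\tau\ge\tau_1.\end{cases}$$
If $\gamma$ lies in $W$, let $\mathcal G(\gamma)\subset TW$ be the union of the segments joining $X(\gamma)$ to $\partial_\tau\gamma$. The detour is **$(\varepsilon,T)$-nontrapping** if no $C^1$ curve has its velocity within $\varepsilon$ of $\mathcal G(\gamma)$ throughout an interval of length $T$. In particular, no zero vector is within $\varepsilon$ of $\mathcal G(\gamma)$.

**Lemma 7.**

*(a) Detours exist for $c=0$. They persist, with small changes, under small changes of $z_*$, $c$ and $\psi$.*

*(b) Deformations of a detour can independently vary $\gamma$ at two distinct points of $\Omega$. They can also independently vary $\gamma,w,\partial_s\gamma,\partial_a\gamma$ at one point of $\Omega$.*

*(c) For $c=0$, a generic detour lies in $W$ and is $(\varepsilon,T)$-nontrapping for some $\varepsilon,T>0$.*

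*Proof.* Along regular trajectories, the implicit function theorem corrects small endpoint errors by small controls supported in a prescribed subinterval. The corrections depend smoothly on parameters and vanish where the error does. This gives persistence. It also gives (b): move $\gamma$ by controls applied shortly before the given times, with arbitrary dependence on $(s,a)$, change $w$ by short bumps, and correct afterward. Detours with given data form a Baire space, so (b) permits the usual transversality arguments on $\Omega$ and on pairs of distinct points of $\Omega$.

For existence, let $\tau_*$ be the midpoint of $[\tau_0,\tau_1]$, and apply (H1) to $h(s,a)=(\tau_*,\psi^a(s),z_*)$. Use the controls $w_{s,\chi(s)\mu(a)}$, where $\chi$ is a cutoff supported in $(s_0,s_1)$ and equal to $1$ on the support of $\psi$. Mollify them and compress them into a short time interval about $\tau_*$. Add them to the feedback $k$, extended from a neighborhood of the box to $M$ with $k_0>0$.

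The resulting family has arbitrarily small endpoint error, and its curves follow $X$ off a compact subset of $\Omega$. On that subset the jets of the control can be varied freely. So can the position, because the initial pieces are regular. By Lemma 3, a small perturbation makes all the curves regular. Correcting the error near $\tau_1$ completes the proof of (a).

For (c), let $S=J\times\ell\times\{z_*\}=\gamma(Q\setminus\Omega)$. Generically, the following hold on $\Omega$.

- The map $\gamma$ is injective, since $n>6$, and it misses $A$ and $S$.
- The segment from $X(\gamma)$ to $\partial_\tau\gamma$ misses $0$. By (H2), failure has codimension at least $5-1>3$.
- The vectors $\partial_s\gamma,\partial_a\gamma$ are independent modulo $X(\gamma)$ and $\partial_\tau\gamma$. Failure has codimension at least $n-3>3$.

Then $\gamma$ embeds $\Omega$ onto $\gamma(Q)\setminus S$, and $\mathcal G(\gamma)$ is compact with convex fibers. If (c) failed, the Arzelà–Ascoli theorem and convexity would give a Lipschitz curve, defined for all positive time, with velocity almost everywhere in $\mathcal G(\gamma)$.

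Off $S$, this velocity is tangent to $\gamma(\Omega)$, so it is a positive multiple of $\partial_\tau\gamma$. The factor is bounded below. The curve therefore follows a single member of the family until it reaches $S$ at $t=\tau_1$. On $S$ it has velocity $\partial_t$, and it can leave $S$ only at $t=\tau_0$. It thus reaches the end of $J$ in finite time, a contradiction. ∎

### 4.5. Construction of the feedback

**Step 1: splitting the kicks into tubes.** By Lemmas 2–4, after a small perturbation, $X$ is made descending by kicks in boxes on which it is regular and which have good coordinates. A height for the kicked field drops by a definite amount across each box. By Lemma 1, the kicks may therefore be replaced by others whose total holonomy is uniformly close.

By a partition of unity and Trotter's formula, each kick may thus be assumed to have the form $e(s,z)\partial_s$ in its own box $I\times D$, with $D$ a coordinate cube. From now on $V$ denotes a height for this kicked field. Choose $\ell$ and $(s_0,s_1)$ to contain the $s$-projection of $\operatorname{supp}e$.

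Let $N$ be large. Choose a smooth norm on $\mathbb R^{n-2}$, a closed ball $\Delta_0\subset\{|z|_\infty<\frac12-\frac1{4N}\}$ for this norm, and a smooth nonincreasing function $\varphi\ge0$ of the norm. Require $\varphi$ to be supported in $\operatorname{int}\Delta_0$ and to equal $1$ on $\{|z|_\infty\le\frac12-\frac1{2N}\}$. For the lattices $\Lambda_j=r(\mathbb Z^{n-2}+j\mathbf 1/N)$,
$$1-\frac{n-2}N\le\frac1N\sum_{j=1}^N\sum_{z_*\in\Lambda_j}\varphi\Bigl(\frac{z-z_*}r\Bigr)\le1,$$
because each coordinate of $z$ lies outside the inner cubes for at most one $j$.

Divide $I$ into $N$ parts. Divide each part into six consecutive intervals $I_1,\dots,I_6$, and put $J=I_2\cup I_3\cup I_4$. Define $\hat Y$ by replacing the original kick with the kicks
$$\frac1N\sum_{z_*\in\Lambda_j}\varphi\Bigl(\frac{z-z_*}r\Bigr)\,e(s,z_*)\,\partial_s,$$
the $j$th being placed in the interval $I_3$ of the $j$th part. Each nonzero summand is supported in a **tube** $C=J\times\ell\times\Delta$, where $\Delta=z_*+r\Delta_0$.

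For large $N$ and small $r$, the holonomy of $\hat Y$ up to any slice is uniformly close to $\Phi^a_{e\partial_s}$. Here $a\in[0,1]$ depends only on the slice, and $a=1$ at the exit. Fix $N$ and $c_0,r_0>0$ so that the following hold for all small $r$.

- **(D1)** Along $\hat Y$, $V$ decreases outside the boxes and drops by more than $c_0$ across each box.
- **(D2)** If two points of one slice are at distance less than $r_0$, the values of $V$ where their $\hat Y$-orbits enter the box differ by less than $c_0/2$.

**Step 2: collapsing the tubes.** Fix $[\tau_0,\tau_1]\subset\operatorname{int}I_3$. For every $z_*$ in the compact $z$-projection of $\operatorname{supp}e$, Lemma 7 gives a nontrapping detour with $c=0$ for the field $e(\cdot,z_*)/N$. By persistence and compactness, these can all be chosen $(2\varepsilon,T)$-nontrapping, with $\varepsilon$ and $T$ *independent of $r$*.

Every application of Lemmas 5 and 6 below uses a bound on $|v|$ so small that the resulting changes of velocity and position are negligible compared with $\varepsilon$, with $r_0$, and with the minimum of $|X|$ on the boxes.

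For the $j$th part, choose a smooth nondecreasing $\sigma\colon\mathbb R\to\mathbb R$ as follows. On a fixed interval covering the $z$-coordinates of the tubes, $\sigma$ commutes with translation by $r$. There it collapses each interval of half-length $r(\frac12-\frac1{4N})$ centered on $r(\mathbb Z+j/N)$ to its center. Off the collapsed intervals $\sigma'>0$, and off a slightly larger fixed interval $\sigma=\mathrm{id}$. Also $|\sigma-\mathrm{id}|\le r$, and $\sigma'$ is bounded independently of $r$.

For $0\le\eta<1$, let $\Sigma_\eta$ apply $(1-\eta)\sigma+\eta\,\mathrm{id}$ to each coordinate of $z$. Cut off its $n-2$ constituent shears by fixed functions of the other variables. Fix $r$ so small that Lemma 5 realizes their composition in $I_1$, and its inverse in $I_5$, for every $\eta>0$.

The resulting closed loop is $X_\eta=(\pi_\eta)_*X$, where $\pi_\eta$ is a diffeomorphism of $W$. This diffeomorphism preserves slices, is the identity off the sets $(I_1\cup\dots\cup I_5)\times D$, and equals $(t,s,\Sigma_\eta z)$ over $J$ near the tubes. Over $J$, $X_\eta=X$. By the orbit formula in Lemma 5, $\pi_\eta$ converges uniformly as $\eta\to0$ to a *smooth* proper surjection $\pi$. The map $\pi$ collapses each tube onto $J\times\ell\times\{z_*\}$.

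**Step 3: choosing the detours.** Take the detour from Step 2 for each tube. Perturb these so that the sets $\gamma(\Omega)$ miss all the surfaces $J\times\ell\times\{z_*\}$. Then there are thin neighborhoods $D'$ of the segments $\ell\times\{z_*\}$ such that the **thin boxes** $I_2\times D'$ and $I_4\times D'$ are disjoint and miss every $\gamma(\overline\Omega)$.

Let $r'$ be given by Lemma 6 for the thin boxes. Deform the detours to have a small $c>0$ with $4c<r'$, keeping $\gamma(\overline\Omega)$ away from the thin boxes. This and all later perturbations are taken small enough that the detours remain $(\varepsilon,T)$-nontrapping.

For each tube, let $\beta$ be the segment, parallel to $\mathbf 1$, from $z_*$ to the point $\Sigma_0^{-1}(z(2))$. The **strip** $R=J\times\ell\times\beta$ is a three-dimensional union of arcs of $\hat Y$. Its image $\pi(R)$ contains $\pi(C)$, and $\pi^{-1}(\gamma(Q\setminus\Omega))\subset R$.

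**Step 4: general position.** First perturb the feedback slightly over the intervals $I_6$, keeping the names $X$ and $\hat Y$, to arrange the following.

- **(G1)** No $\hat Y$-orbit that leaves a strip meets a strip again.

It suffices to exclude first encounters. Before a first encounter, an orbit does not repeat an arc modulo $\Gamma$. By regularity, a perturbation near its first crossing of an interval $I_6$ moves its arrival point in every direction of the arrival slice. The exit and entry edges of strips are two-dimensional, and $2+2<n-1$. So (G1) is generic.

Now $\hat Y$ and $\pi$ are fixed. Perturb the detours generically, using Lemma 7(b), so that they are immersions and the following hold.

- **(G2)** No $\gamma(\Omega)$ meets the $\pi$-image of a $\hat Y$-orbit through a strip.
- **(G3)** If $x,x'$ lie on one $\hat Y$-orbit, $\pi(x)=\gamma(\omega)$ and $\pi(x')=\gamma'(\omega')$ with $\omega,\omega'\in\Omega$, then $\gamma'$ is a $\Gamma$-translate of $\gamma$ and $\omega'=\omega$.

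The set avoided in (G2) is a countable union of smooth images of $3$-manifolds. In (G3), the pairs $(\pi(x),\pi(x'))$ form a smooth image of an $(n+1)$-manifold in $W\times W$. A generic six-parameter family avoids this set because $n-1>6$. This is where $n\ge8$ is needed.

In particular, the detours are embedded and mutually disjoint. Index tubes and strips by their detours, and put
$$K_\gamma=R_\gamma\cup\pi^{-1}(\gamma(\Omega)),\qquad L(\gamma)=\max_{K_\gamma}V.$$
The sets $K_\gamma\cup C_\gamma$ are compact, disjoint and locally finite. Moreover:

- **(G4)** If a forward $\hat Y$-segment runs from $K_\gamma$ to $K_{\gamma'}$, then either it is contained in $K_\gamma$, or $L(\gamma')\le L(\gamma)-1$.

Indeed, by (G1)–(G3), a segment not contained in $K_\gamma$ has positive duration and runs from a point $x$ to a point $\delta^ix''$, where $\pi(x'')=\pi(x)$ and $\gamma'=\delta^i\gamma$. Either $x''=x$, or the two points lie in one slice of a box at distance less than $r_0$. Now (D1) and (D2) force $i<0$. For trivial $\Gamma$, this means that no such segment exists.

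**Step 5: installing the detours.** Let $\nu>0$ be small, and let $\beta^\nu$ be the closed $\nu$-neighborhood of $\beta$. Let $K_\gamma^\nu$ be the union of $J\times\ell\times\beta^\nu$ and the closed $\nu$-neighborhood of $\pi^{-1}(\gamma(\overline\Omega))$. The second of these sets misses all tubes.

Prolong each detour slightly beyond $a=2$. Extend $w-k(\gamma)$ from its image to a function $\tilde w$ that is constant on the fibers of a tubular neighborhood. Let $\chi$ be a cutoff equal to $1$ near $\gamma(\overline\Omega)$. Choose its support so thin that it misses the thin boxes, the set $J\times\ell\times[z_*,z(-1)]$, and the $\pi$-images of the other strips. Shrinking this support if necessary, fix $\eta>0$ so small that:

- $\pi_\eta^{-1}(\operatorname{supp}\chi)\subset K_\gamma^\nu\setminus C_\gamma$;
- $\Sigma_\eta(\Delta)\subset\{|z-z_*|_\infty<r'\}$;
- $\Sigma_\eta^{-1}(z(2))\in\beta^{\nu/2}$.

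Near each detour, replace $X_\eta$ by the closed loop
$$(1-\chi)X_\eta+\chi F(\cdot,k+\tilde w). \tag{5}$$
The curves of the detour are now orbits. It remains to feed the tube into them.

For the rest of this step use $\Sigma_\eta^{-1}(z)-z_*$ as the $z$-coordinate, so that $\Delta$ is centered at $0$. Call the radii of $\Delta$ in the directions $\mathbf 1$ and $-\mathbf 1$ its front and rear radii. Let $\beta'$ be the segment from the end of the rear radius to the point corresponding to $z(2)$.

The holonomy $H$ of (5) across $I_3$ is defined near $\ell\times(\Delta\cup\beta')$. It is the identity near $\ell\times\Delta$ and near the points with $s\notin[s_0,s_1]$. On $\ell\times\beta'$ it has the form
$$H(s,z)=(\psi^{\bar\mu(z)}(s),z),$$
where $\bar\mu$ is nondecreasing from $0$ to $1$ along $\beta'$.

Let $E$ send $(s,z)$ to $(s,z')$, where $z'$ is the $z$-component of $H^{-1}(s,z)$. This is a germ of an $s$-preserving diffeomorphism fixing $\ell\times\beta'$ pointwise, and $EH$ preserves $z$. Extend $E$ by the identity along the ray behind $\beta'$. Conjugating by forward translations pushes its nontrivial part off the front end of $\beta'$. This gives an isotopy of such germs to the identity. Cutting off its generator extends $E$ to a diffeomorphism supported arbitrarily near $[s_0,s_1]\times\beta'$ and away from $\ell\times\Delta$. The extension is isotopic to the identity through $s$-preserving maps with such support.

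Choose a thin neighborhood $O$ of $\beta'$ such that, on $\ell\times O$, the map $EH$ preserves $z$ and is within $\nu$ of $(\psi^{\bar\mu(z)}(s),z)$. Here $\bar\mu$ is extended by projection to $\beta'$. Choose a ball $\Delta_1$, concentric with $\Delta$ and smaller, whose interior contains the support of $\varphi(z/r)$. Two diffeomorphisms of $z$-space are now chosen.

- The map $G_2$ is supported in $O\cap(\Delta_1\cup\beta^\nu)$ and slides $\beta'$ along itself. It is chosen so that $|\bar\mu(G_2z)-\varphi(z/r)|<\nu$ on the rear radius. This is possible because $\varphi(z/r)$ rises monotonically from $0$ to $1$ along that radius.
- The map $G_1$ is supported in $\operatorname{int}\Delta$ and is the identity very near $0$. It moves each sphere by a north–south flow from the front radius toward the rear radius. The flow is run long enough to send $\Delta_1\setminus\beta^\nu$ as near the rear radius as desired.

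If $O$ is thin enough, $G_1$ keeps $\Delta\setminus(\Delta_1\cup\beta^\nu)$ out of the support of $G_2$. Let $G=G_2G_1$, interpolated to the identity near the ends of $\ell$, where $H$ and $E$ are the identity. Then, for $z\in\Delta\setminus\beta^\nu$,
$$G^{-1}EHG(s,z)=\bigl(\psi^{\varphi(z/r)}(s)+O(\nu),\ z\bigr). \tag{6}$$
This map sends $\ell\times\{z\}$ onto itself, since it is injective and fixes the ends.

By Lemma 6, realize $G$ in the thin box over $I_2$, and $G^{-1}E$ in the thin box over $I_4$. Call the resulting closed loop $X'$. It equals $X$ off a $\Gamma$-compact set.

On the supports of the cutoffs in (5), the segment from $X$ to $X'$ lies within $\varepsilon$ of some $\mathcal G(\gamma)$. Elsewhere $X'$ is close to $X$. So this segment never contains $0$. Since the earlier perturbations of $X$ were small, the last sentence of Theorem 1 follows.

### 4.6. Descent

It remains to show that $X'$ is descending for small $\nu$. Modify $\pi_\eta$ over each $J$ to obtain a diffeomorphism $\Psi$, as follows. Over $I_2$, follow the realization of $G$ forward from the entry slice. Over $I_4$, follow the realization of $G^{-1}E$ backward from the exit slice. Over $I_3$, pass from $\pi_\eta G$ to $\pi_\eta E^{-1}G$ along the isotopy of $E$. The map $\Psi$ is uniformly close to the identity.

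Put $Z=\Psi^*X'$ and $\mathcal N=\bigcup_\gamma(K^\nu_\gamma\cup C_\gamma)$. The construction gives three properties.

1. Off $\mathcal N$, $Z=\hat Y$.
2. An orbit entering $C_\gamma$ outside $K_\gamma^\nu$ makes a **passage**: it stays in $K_\gamma^\nu\cup C_\gamma$ for a bounded time and leaves within $O(\nu)$ of the exit point of $\hat Y$. Every point of the exit face outside $K^\nu_\gamma$ ends a passage. This is (6).
3. There are disjoint neighborhoods $U_\gamma$ of the sets $K_\gamma\cup C_\gamma$, independent of small $\nu$, in none of which an orbit can stay for time $T$. Indeed, on $\Psi(U_\gamma)$ the field $X'$ is within $\varepsilon$ of $\mathcal G(\gamma)$.

Along a $Z$-orbit, consider the times at which it is in $\mathcal N$ but is not making a passage. Call the times in the closure of this set **captured**. Each captured time has a label $\gamma$, determined by the set $K_\gamma^\nu\cup C_\gamma$ that contains the orbit at that time.

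Between consecutive captured times, the orbit consists of arcs of $\hat Y$ and complete passages. By properties 1 and 2, such a piece runs from some $K_\gamma^\nu$ to some $K^\nu_{\gamma'}$. Replacing its passages by arcs of $\hat Y$ gives a pseudo-orbit with at most $N$ jumps, each of size $O(\nu)$, per box. For small $\nu$, (D1) holds for these pseudo-orbits with $c_0/2$ in place of $c_0$.

*For small $\nu$, every such piece either stays in $U_\gamma$ or satisfies $L(\gamma')\le L(\gamma)-1$.*

Suppose otherwise, and take counterexamples with $\nu\to0$. After translating and passing to a subsequence, $\gamma$ is fixed. Since $L(\gamma')>L(\gamma)-1$, (D1) confines the pieces to a compact set and bounds their durations. So $\gamma'$ may also be assumed fixed, and a subsequence of the pseudo-orbits converges to a $\hat Y$-segment from $K_\gamma$ to $K_{\gamma'}$. By (G4), this segment lies in $K_\gamma$. Then the pieces, including their passages, eventually lie in $U_\gamma$, a contradiction.

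Fix such a $\nu$ and consider a forward orbit. If it has no captured times after some moment, (D1) shows that $V$ is unbounded below along it. Otherwise, $L$ drops by at least $1$ whenever the label changes, and the orbit stays in $U_\gamma$ while the label remains $\gamma$. By property 3, the label changes infinitely often. So $V$ is again unbounded below.

The same holds for orbits of $X'$, since $V\circ\Psi-V$ is bounded. By Lemma 1, $X'$ is descending. ∎

## 5. Questions

Theorem 2 gives a necessary and sufficient condition for one class of systems. It falls short of the universal, numerically usable condition asked for in [K1], because the construction involves many widely separated scales. Can the feedback in Theorem 3 be computed with useful bounds?

The hypothesis $n\ge8$ enters through (G3). Can it be lowered by allowing an orbit to be captured several times in quick succession?

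Single-input systems are excluded by (H2), and Lemma 4 fails for them. Does Theorem 1 nevertheless hold for them in high dimensions?

Finally, lifting homotopies of arcs asks for more than controllability. For a homogeneous system that is small-time locally controllable but lacks this property, what further obstructions arise from the topology of its space of trajectories?
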